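\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathsf{e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Characterizing the Affine-Invariant Properties\\ Testable at Large Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
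\maketitle

\begin{abstract}
A correlation test for a property makes a fixed number of queries to a function and detects whether it has noticeable correlation with some member of the property, however small the threshold. We characterize the sparse, hereditary, affine-invariant properties that have such a test, over every finite field. Up to equivalence, they are exactly the finite unions of affine-invariant \emph{groups} of polynomial phases of bounded degree. In particular, every hereditary affine-invariant linear code is testable at large distances by a single parity check. We also characterize the linear-invariant properties with such a test.

A characterization was known only for prime fields that are large compared with the number of queries, where the Gowers norms are the only tests. In general there are many others, and for prime fields we list them all. The proof combines a Ramsey-theoretic construction of systems of linear forms with an equidistribution theorem for non-classical polynomials over arbitrary finite fields.
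\end{abstract}

\section{Introduction}

Property testing \cite{BLR,RS} asks what can be learned about a function from a few of its values. Kaufman and Sudan \cite{KS} proposed that the testability of algebraic properties should be explained by their symmetries. They showed that a locally characterized affine-invariant property is testable if it is \emph{linear}. Bhattacharyya, Fischer and Lovett \cite{BFL} used higher-order Fourier analysis to drop linearity when the field is large enough. Their work led to characterizations of the testable properties over prime fields \cite{BFHHL,Yos,TiZ}.

Those theorems are about recognizing functions that have a property. The linearity test does more. It also detects functions that agree with a linear function only slightly more often than a random function would \cite{BCHKS}, and it needs no additional queries as the advantage shrinks. This is known as testing at large distances, or in the $1\%$ regime. It is the kind of guarantee used in hardness of approximation, and the inverse theorem for the Gowers norms is a statement of the same kind.

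In this work we solve the characterization problem in this regime, over every finite field. Linearity, which could be dropped in the usual regime, turns out to be exactly what is needed.

\subsection{Correlation Testability and Invariances}

Fix a finite field $\K$ with $q=p^t$ elements and an integer $R\ge2$. Let $\DD$ be the complex unit disk, let $\T=\mathbb{R}/\Z$, and let $\e(x)=e^{2\pi ix}$. A \emph{property} $\cD$ is a sequence of nonempty sets $\cD_n$ of functions $\K^n\to\DD$. It is \emph{affine-invariant} if $g\circ A\in\cD_m$ for all $g\in\cD_n$ and all affine maps $A:\K^m\to\K^n$. Thus the term includes being hereditary. \emph{Linear-invariant} properties are defined in the same way with linear maps. The \emph{correlation} of $f:\K^n\to\DD$ with $\cD$ is
\[
\|f\|_\cD=\sup_{g\in\cD_n}|\ip{f,g}|,\qquad \ip{f,g}=\E_x f(x)\overline{g(x)}.
\]
Following Hatami and Lovett \cite{HL}, we consider \emph{sparse} properties, those with $\log|\cD_n|=o(q^n)$. This ensures that a random function has negligible correlation with $\cD$.

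The inputs of a tester take values in the $R$th roots of unity. If $R=2$ they are real, so we lose nothing by assuming in this case that $\cD$ is closed under complex conjugation.

\begin{definition}[Correlation testability]\label{def:test}
A property $\cD$ is \emph{correlation testable} if there is an integer $\ell$ for which the following holds. For every $\eps>0$ there are $\delta,\gamma>0$ and, for all large $n$, a randomized algorithm making $\ell$ queries, whose acceptance probability on any input with $\|f\|_\cD\ge\eps$ exceeds by at least $\gamma$ its acceptance probability on any input with $\|f\|_\cD\le\delta$.
\end{definition}

The essential point is that $\ell$ does not depend on $\eps$. The algorithm may be adaptive and may depend on $\eps$ and $n$, although the tests that we construct use none of this freedom.

Two seminorms on functions $\K^n\to\DD$ are \emph{equivalent} if for every $\eps>0$ there is $\delta>0$ such that, for large $n$, whenever one of them is at least $\eps$ the other is at least $\delta$. Two properties are equivalent if their correlations are. Definition \ref{def:test} depends only on the equivalence class of $\cD$.

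\subsection{Additive Properties}

Let $D_hP(x)=P(x+h)-P(x)$. A function $P$ from $\K^n$ to an abelian group is a \emph{polynomial of degree at most $d$} if $D_{h_1}\cdots D_{h_{d+1}}P=0$ for all $h_1,\dots,h_{d+1}$. Polynomials with values in $\T$ are the non-classical polynomials of \cite{TZ}.

\begin{definition}[Additive properties]
An \emph{additive property} $\cG$ of degree at most $d$ is a sequence of finite groups $\cG_n$ of polynomials $\K^n\to\T$ of degree at most $d$, closed under composition with all affine maps $\K^m\to\K^n$. We identify $\cG$ with the property $\{\e(Q):Q\in\cG\}$.
\end{definition}

Taking traces turns each Reed--Muller code over $\K$, and each nontrivial lifted code \cite{GKS}, into an additive property.

\subsection{Main Result}

\begin{theorem}[Main theorem]\label{thm:main}
Over every finite field, a sparse affine-invariant property is correlation testable if and only if it is equivalent to a finite union of additive properties.
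\end{theorem}

The empty union, whose correlation is $0$, is allowed. One direction of the theorem gives a large-distance counterpart of the Kaufman--Sudan theorem.

\begin{corollary}\label{cor:codes}
Let $\F$ be a finite field of characteristic $p$. Let $\cC=(\cC_n)$ be a family of $\F$-linear spaces of functions $\K^n\to\F$, closed under affine maps, which is nonzero and does not contain all functions. There are linear forms $L_1,\dots,L_m,L_1',\dots,L_m'$ over $\K$ such that the check $\sum_i g(L_i(x))=\sum_i g(L_i'(x))$, for uniformly random $x$, behaves as follows for every $n$.
\begin{itemize}
\item Every $g\in\cC_n$ passes with probability $1$.
\item If $g$ has agreement $1/|\F|+\eps$ with a codeword, it passes with probability at least $(1+\eps^{2m})/|\F|$.
\item If $g$ passes with probability $1/|\F|+\delta$, where $\delta>0$, it has agreement at least $1/|\F|+\eps_\cC(\delta)$ with a codeword, where $\eps_\cC(\delta)>0$.
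\end{itemize}
\end{corollary}

Over prime fields the equivalence classes can be listed. A \emph{staircase} is a sequence $J=(j_0,j_1,\dots)$ of non-negative integers with
\begin{equation}\label{eq:stair}
\lfloor j_k/p\rfloor\le j_{k+1}\le\max(0,j_k-p+1)\qquad\text{for all }k.
\end{equation}
Let $\cP_J$ consist of the $P:\F_p^n\to p^{-j_0}\Z/\Z$ such that $p^kP$ has degree at most $j_k$ for every $k$. We order staircases coordinatewise.

\begin{theorem}\label{thm:prime}
For $\K=\F_p$, every sparse, correlation testable, affine-invariant property is equivalent to $\bigcup_{J\in\mathcal J}\cP_J$ for exactly one finite antichain $\mathcal J$ of staircases. Every finite antichain occurs.
\end{theorem}

The largest staircase with $j_0=d$ corresponds to the Gowers norm $U^{d+1}$, and the smallest to classical polynomials of degree $d$. They coincide exactly when $d\le p$. Over $\F_2$, the staircase $(4,3,1,0,\dots)$ is of neither kind. Together with $(5,2,1,0,\dots)$ it gives a testable property that is not equivalent to a single additive one.

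Translation invariance can also be dropped. For a character $\theta$ of $\K^*$, let $f^\theta(x)=\E_{c\in\K^*}\overline{\theta(c)}f(cx)$.

\begin{theorem}\label{thm:linear}
A sparse linear-invariant property $\cD$ is correlation testable if and only if $\|f\|_\cD$ is equivalent to $\max_i\|f^{\theta_i}\|_{\cG_i}$ for finitely many characters $\theta_i$ and additive properties $\cG_i$.
\end{theorem}

These results are qualitative. The number of queries comes from Ramsey's theorem, and we give no explicit bound on $\eps_\cC(\delta)$.

\subsection{Overview of the Proof}

Most of the work goes into the following statement. It provides every additive property with its own analog of the Gowers norm and its own inverse theorem.

\begin{theorem}\label{thm:test}
For every additive property $\cG$ there are linear forms $L_1,\dots,L_m,L_1',\dots,L_m'$ over $\K$ such that, for all $n$ and $f:\K^n\to\DD$, the average
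\[
\Lambda(f)=\E_x\prod_{i=1}^m f(L_i(x))\,\overline{f(L_i'(x))}
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda(f)$ is real, and $\Lambda(f)\ge\|f\|_\cG^{2m}$.
\item[(ii)] For every $\delta>0$ there is $\eps=\eps_\cG(\delta)>0$ such that $\Lambda(f)\ge\delta$ implies $\|f\|_\cG\ge\eps$.
\end{enumerate}
\end{theorem}

The two requirements pull in opposite directions. The usual way to get (i) is to differentiate until all of $\cG$ is annihilated, but this annihilates every other polynomial of the same degree too. We use a gentler operation. It replaces a function $F(w)$ by a product $\prod_l F(z_l+A_lw)$, where the $z_l$ are independent shifts and the linear maps $A_l$ form an identity satisfied by $\cG$. The identity lowers the degree of every phase from $\cG$, and the shifts preserve positivity. We choose the $A_l$ so that phases which are not functions of a few members of $\cG$ survive.

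To deduce (ii), we decompose $f$ into polynomial phases that are equidistributed along all systems of $\K$-linear forms. The same decomposition gives the converse half of Theorem \ref{thm:main}. A tester cannot distinguish two such phases that generate the same additive property, and from this we deduce that it detects correlation with the whole of that property as soon as it detects one of them.

\subsection{Previous Work}

The closest work is that of Hatami and Lovett \cite{HL}. They proved that if $\K=\F_p$ and the tester makes at most $p+1$ queries, then a correlation testable property is equivalent, on unbiased functions, to a Gowers norm. Their testers are non-adaptive, and their properties need not be closed under restriction. They left the extension to all fields open, and singled out correlation with cubics over $\F_2$ as the simplest unknown case. That case is an instance of Corollary \ref{cor:codes}. The use of random rounding and high-rank polynomials in Subsection \ref{sec:converse} comes from their paper. Over prime fields, correlation with a testable property can be estimated if the number of queries may grow with the accuracy \cite{HL13}.

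Samorodnitsky \cite{Sam} analyzed the quadraticity test at large distances. The Gowers norm test fails for cubics over $\F_2$ \cite{LMS,GT09}, and in general it detects non-classical polynomials \cite{TZ}. It tests classical polynomials of degree $d$ exactly when $d\le p$ \cite{BSST}. Equidistribution of non-classical polynomials along linear forms was proved for prime fields in \cite{BFHHL,HHL}. Versions of these tools for non-prime fields were studied in \cite{BBG}. We prove the statement that we need from results of \cite{TZ}.

\subsection{Further research}

Three questions remain.
\begin{enumerate}
\item Can $\eps_\cG(\delta)$ be taken polynomial in $\delta$, and how small can $m$ be?
\item Can $\Lambda^{1/2m}$ be made a norm?
\item What happens when the field grows and the dimension stays fixed?
\end{enumerate}

\section{Map of the proof}

Section \ref{sec:tools} states the results that we quote and develops an expansion of polynomials on $\K^n$ in Teichm\"uller monomials. This rests on a formula of Ax \cite{Ax}. The classification of monomials by digit sums is familiar from the modular representation theory of $GL_n(\K)$ \cite{BS,CSX}.

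Section \ref{sec:decomp} proves the decomposition theorem. The scheme of replacing a polynomial of low rank by simpler ones is that of \cite{GT09,TZ,BFHHL}. We add a grading by digit sums, which makes the resulting factor equidistributed along $\K$-linear forms.

Section \ref{sec:construct} constructs the forms of Theorem \ref{thm:test}. It is purely combinatorial. We enlarge $\cG$ to a closure $\overline{\cG}$ with equivalent correlation, and encode the equations of $\overline{\cG}$ by words. Ramsey's theorem then lets us carry these words through each differentiation step. Symmetrizing a polynomial by Ramsey's theorem is an idea of Alon and Beigel \cite{AB}, also used in \cite{GT09,BSST}.

Section \ref{sec:final} combines these parts and proves the theorems of the introduction.

\section{Tools of the Proof}\label{sec:tools}

\subsection{Functions and Norms}

The Gowers norm is given by $\|f\|_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x)$, where $\Delta_hf(x)=f(x+h)\overline{f(x)}$. It is non-decreasing in $s$, and $\|f\|_{U^1}=|\E f|$. The following standard consequence of the Cauchy--Schwarz inequality has the same proof over every finite field.

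\begin{lemma}[\cite{GT10}]\label{lem:gvn}
Let $L_1,\dots,L_s$ be pairwise non-proportional nonzero linear forms over $\K$. If $f_2,\dots,f_s$ are bounded by $1$, then $|\E_x\prod_if_i(L_i(x))|\le\|f_1\|_{U^s}$.
\end{lemma}

To avoid tracking parameters we work with limits, as in \cite{TZ}. Fix a non-principal ultrafilter on $\mathbb N$. A \emph{limit function} is a sequence of functions on spaces $\K^{n_i}$, and assertions about it are understood to hold for almost all $i$. A quantity is \emph{bounded} if it is bounded independently of $i$, and \emph{negligible} if it tends to $0$ along the ultrafilter. Limit polynomials always have bounded degree. A statement such as Theorem \ref{thm:test}(ii) is equivalent to saying that $\|f\|_\cG$ is non-negligible for every limit function $f$ with $\Lambda(f)$ non-negligible.

\subsection{Polynomials and their Rank}

Let $P$ have degree at most $d$ on a product $U_1\times\dots\times U_N$. Write $y_I$ for $y$ with the coordinates outside $I$ set to zero. By inclusion and exclusion,
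\begin{equation}\label{eq:expand}
P(y)=\sum_{|I|\le d}P_I(y_I),\qquad P_I(y_I)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}P(y_{I'}).
\end{equation}
Each $P_I$ vanishes when one of its arguments is zero. It follows that an additive property of degree at most $d$ is determined by $\cG_d$, and that it is sparse.

Call a limit polynomial \emph{$D$-reducible} if it has degree at most $D$ and is a function of boundedly many limit polynomials of degree less than $D$. In the next theorem all polynomials are $\T$-valued, and $\K^n$ is regarded as a vector space over $\F_p$. The map $|\cdot|$ sends $\F_p$ to $\{0,\dots,p-1\}$.

\begin{theorem}[Tao and Ziegler \cite{TZ}]\label{thm:tz}\
\begin{enumerate}
\item[(a)] The polynomials of degree at most $D$ on $\F_p^N$ that vanish at $0$ are exactly the sums $\sum c_{a,k}\prod_j|x_j|^{a_j}/p^{k+1}$ over $a\in\{0,\dots,p-1\}^N\setminus\{0\}$ and $k\ge0$ with $\sum_ja_j+k(p-1)\le D$. The coefficients $0\le c_{a,k}<p$ are unique.
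\item[(b)] \emph{(Inverse theorem.)} If $|f|\le1$ and $\|f\|_{U^{s+1}}\ge\gamma$, then $|\ip{f,\e(P)}|\ge c(p,s,\gamma)>0$ for some $P$ of degree at most $s$.
\item[(c)] If a limit polynomial $P$ has degree at most $D$, where $D\ge2$, and $\|\e(P)\|_{U^D}$ is non-negligible, then $P$ is $D$-reducible.
\item[(d)] \emph{(Exact roots.)} If $P$ is $D$-reducible, then $P=pP'$ for some $(D+p-1)$-reducible $P'$.
\end{enumerate}
\end{theorem}

If $P$ has degree at most $D$, where $D\ge1$, its \emph{top form} is $\partial^DP(h_1,\dots,h_D)=D_{h_1}\cdots D_{h_D}P$. It is symmetric and additive in each argument, so its values are killed by $p$.

An $\F_p$-valued multilinear limit form $T$ in $D\ge2$ arguments has \emph{bounded rank} if it is a sum of boundedly many products of two multilinear forms in complementary nonempty sets of arguments. Its \emph{bias} is $\E\,\e(T/p)=\Pr[T(h_1,\dots,h_{D-1},\cdot)\equiv0]$. The bias of $\partial^DP$ is $\|\e(P)\|_{U^D}^{2^D}$.

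\begin{theorem}[\cite{BL,Jan,Mil}]\label{thm:bias}
A multilinear limit form in at least two arguments has bounded rank if and only if its bias is non-negligible.
\end{theorem}

A $\K$-valued form has bounded rank if each of its coordinates over $\F_p$ does. Bounded rank is preserved by $\K$-linear combinations and by linear substitutions in the separate arguments. The next lemma is a version for forms of the fact, proved in \cite{TZ}, that multiplication by $p$ preserves low rank.

\begin{lemma}\label{lem:diag}
Let $T$ have bounded rank. Suppose that $T'$ is obtained by setting some of its arguments equal to each other, not including the last one, and that $T'$ is multilinear. Then $T'$ has bounded rank.
\end{lemma}

\begin{proof}
We may assume that $T$ is $\F_p$-valued. Write $T=\sum_iA_iB_i$, where $A_i$ does not involve the last argument. After the substitution, the $A_i$ are boundedly many polynomials of bounded degree that vanish at $0$. By Warning's second theorem their common zero set has non-negligible density. On this set $T'$ vanishes identically in its last argument. Now apply Theorem \ref{thm:bias}.
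\end{proof}

\subsection{Teichm\"uller Monomials}

Let $W$ be the ring of integers of the unramified extension of $\mathbb Q_p$ with residue field $\K$. Let $\sigma$ be its Frobenius automorphism and $\tau:\K\to W$ the multiplicative lift. Put $\Omega=W[1/p]/W\cong(\mathbb Q_p/\Z_p)^t$. The fixed points of $\sigma$ on $\Omega$ form $\mathbb Q_p/\Z_p$, which we view as a subgroup of $\T$. The elements of $\Omega$ killed by $p$ are identified with $\K$.

The Vandermonde matrix $(\tau(c)^a)_{c\in\K,\,0\le a<q}$ is invertible over $W$. So every $P:\K^n\to\Omega$ is uniquely a sum of \emph{terms}
\[
P=\sum_{a\in\{0,\dots,q-1\}^n}\alpha_am_a,\qquad m_a(y)=\prod_j\tau(y_j)^{a_j},\quad\alpha_a\in\Omega,
\]
and each $\alpha_a$ is a $W$-linear combination of values of $P$.

The \emph{type} of $a$ is $\lambda=(\lambda_i)_{i\in\Z/t}$, where $\lambda_i$ is the sum of the $i$th base-$p$ digits of the $a_j$. Its \emph{weight} is $\wt(a)=|\lambda|=\sum_i\lambda_i$. An element or a function of order $p^{k+1}$ has \emph{depth} $k$. A nonconstant term of depth $k$ has \emph{height} $\wt(a)+k(p-1)$. The sum $P_\lambda$ of the terms of type $\lambda$ is a \emph{pure part} of $P$.

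For non-negative integers, write $a\equiv b$ if both are zero, or if both are positive and they are congruent modulo $q-1$.

\begin{lemma}\label{lem:ax}
For $0\le a<q$ we have $\tau(u_1+\dots+u_\ell)^a=\sum_bJ_{a,b}\,m_b(u)$. The sum is over $b\in\{0,\dots,q-1\}^\ell$ with $\sum_ib_i\equiv a$, and $J_{a,b}\in W$ has $p$-adic valuation exactly $(\wt(b)-\wt(a))/(p-1)$.
\end{lemma}

\begin{proof}
Expand a nontrivial additive character of $\K$ as $\psi(u)=\sum_{a=0}^{q-1}g_a\tau(u)^a$. By Stickelberger's theorem, in the form used in \cite{Ax}, $g_a$ has valuation $\wt(a)/(p-1)$ for all $0\le a<q$. Compare the coefficients of $\tau(c)^a$ in $\psi(c\sum_iu_i)=\prod_i\psi(cu_i)$. This gives $J_{a,b}=g_a^{-1}\prod_ig_{b_i}$.
\end{proof}

For $x=(x_1,\dots,x_\ell)\in(\K^n)^\ell$ and $v\in\K^\ell$, write $v\cdot x=\sum_iv_ix_i$. Define operators $C_\mu$, for $\mu\in\{0,\dots,q-1\}^\ell$, by
\[
P(v\cdot x)=\sum_\mu m_\mu(v)\,C_\mu P(x).
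\]
Thus $C_\mu P$ is a $W$-linear combination of the functions $x\mapsto P(v\cdot x)$. By Lemma \ref{lem:ax}:
\begin{quote}
$(*)$\quad The terms of $C_\mu(\alpha m_a)$ are indexed by the $\ell\times n$ exponent matrices whose row sums are $\equiv\mu$ and whose column sums are $\equiv a$. Each nonzero one has the same height as $\alpha m_a$.
\end{quote}
In particular, different pairs $(\mu,a)$ produce different monomials.

\begin{lemma}\label{lem:height}\
\begin{enumerate}
\item[(a)] The degree of a nonconstant $P$ is the largest height of its terms.
\item[(b)] If $a$ and $a'$ have the same type, then $m_{a'}$ is a $W$-linear combination of compositions of $m_a$ with linear maps.
\item[(c)] If $P=P_\lambda$ with $\lambda\ne0$, and $C_\mu P\ne0$, then $C_\mu P$ and $P$ have the same degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that all heights are at most $D$. The derivative $D_{h_1}\cdots D_{h_{D+1}}P(x)$ consists of the terms of $P(x+h_1+\dots+h_{D+1})$ that involve every $h_i$. These have weight greater than $D$, so they vanish by $(*)$. Hence $\deg P\le D$. Writing exponents in base $p$ and using Theorem \ref{thm:tz}(a) with $N=tn$, we see that among the functions vanishing at $0$ there are as many with heights at most $D$ as with degree at most $D$. This gives the converse.

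(b) Let $m^*$ be the monomial with $\wt(a)$ variables, of which $\lambda_i$ have exponent $p^i$. Every monomial of type $\lambda$ is obtained from $m^*$ by identifying variables. In the other direction, substitute for $y_j$ in $m_a$ a sum of $\wt(a_j)$ new variables. By Lemma \ref{lem:ax}, $m^*$ appears with a unit coefficient. Any one term of a function is a $W$-linear combination of its compositions with diagonal linear maps.

(c) The operator $C_\mu$ is $W$-linear and commutes with linear substitutions. By (b), whether it kills $\alpha m_a$ depends only on $\alpha$ and the type of $a$. If it kills a deepest term of $P$, it therefore kills every term. So the deepest terms survive, and we conclude by (a) and $(*)$.
\end{proof}

A $\K$-valued form $T$ that is additive in each of $D$ arguments is uniquely a sum of \emph{components} $T_\rho$, $\rho\in(\Z/t)^D$, where multiplying the $j$th argument by $c\in\K$ multiplies $T_\rho$ by $c^{p^{\rho_j}}$. Each component is a $\K$-linear combination of the forms $T(c_1h_1,\dots,c_Dh_D)$, so it has bounded rank if $T$ does. We say that $\rho$ has type $\lambda$ if each $i$ occurs in it $\lambda_i$ times. A \emph{carry} replaces $p$ entries of $\rho$ equal to $i$ by one entry $i+1$.

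\begin{lemma}\label{lem:carry}
Let $P$ have degree at most $D$.
\begin{enumerate}
\item[(a)] If $P=P_\lambda$ has depth $k$ and $(\partial^DP)_\rho\ne0$, then $D=|\lambda|+k(p-1)$, and $k$ carries turn $\rho$ into a sequence of type $\lambda$.
\item[(b)] With $i$ and $h$ each repeated $p$ times on the left,
\[
(\partial^DP)_{(i,\dots,i,\rho')}(h,\dots,h,h')=-\big(\partial^{D-p+1}(pP)\big)_{(i+1,\rho')}(h,h').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The degree of $P$ is $D$, which gives the first claim. The form $\partial^DP$ consists of the terms of $P(h_1+\dots+h_D)$ that involve every $h_j$. Their weight is at most $D$. So a term in the component $\rho$ has an exponent matrix whose $j$th row has the single nonzero entry $p^{\rho_j}$. Performing all possible carries within each column produces the digits of an exponent $a$ of $P$. Each carry lowers the weight by $p-1$.

(b) By Lemma \ref{lem:height}(a), $pP$ has degree at most $D-p+1$. Expanding $(1+D_h)^p=1$ therefore gives $\partial^DP(h,\dots,h,h')=-\partial^{D-p+1}(pP)(h,h')$. Take the component $\rho'$ in $h'$, and split the left side into components $(i_1,\dots,i_p,\rho')$. Cyclic shifts of $(i_1,\dots,i_p)$ contribute equally, so the nonconstant tuples cancel. The constant tuple $i$ scales by $c^{p^{i+1}}$ when $h$ is multiplied by $c$. Comparing the two sides proves the claim.
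\end{proof}

If $P=P_\lambda$ has order $p$, part (a) shows that the only nonzero components of $\partial^{|\lambda|}P$ are those of type $\lambda$. These differ from each other only by permutations of the arguments.

\section{Decomposition Theorems}\label{sec:decomp}

\begin{definition}[Regular factors]
A \emph{factor} is a finite group $H$ of $\T$-valued limit polynomials vanishing at $0$. It is \emph{regular} if, for every $\ell$ and every choice of $\chi_v\in H$ for $v\in\K^\ell$, the polynomial
\[
\Phi(x)=\sum_{v\in\K^\ell}\chi_v(v\cdot x)
\]
is either identically zero or has $\E_x\e(\Phi(x))$ negligible. A function is \emph{$H$-measurable} if it is a function of the members of $H$.
\end{definition}

\subsection{Graded Factors}

Fix a degree bound $d$, and consider only types of weight between $1$ and $d$. Applying $\sigma$ to the values of a polynomial of type $\lambda$ gives one of the cyclically shifted type $\lambda^+$. Let $\cO$ be the ring of $W$-valued functions $w$ on types with $w(\lambda^+)=\sigma(w(\lambda))$. It acts by $w\chi=\sum_\lambda w(\lambda)\chi_\lambda$ on the $\T$-valued polynomials of degree at most $d$ that vanish at $0$.

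The ring $\cO$ is a product of rings $\cO_o$, one for each orbit $o$ of types under the shift. Each $\cO_o$ is isomorphic to the fixed ring of $\sigma^{|o|}$ in $W$, a discrete valuation ring with prime element $p$. A factor is \emph{graded} if it is an $\cO$-module. It then splits as $H=\bigoplus_oH_o$.

\begin{lemma}\label{lem:reduce}
Any finitely many limit polynomials of degree at most $d$ are measurable with respect to a graded factor $H$ of degree at most $d$ such that:
\begin{enumerate}
\item[(1)] if $o$ has weight $1$, then $pH_o=0$;
\item[(2)] if $o$ has weight $j\ge2$ and $\chi\in H_o$ has order $p$, then $\partial^j\chi$ does not have bounded rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose each $H_o$ into cyclic $\cO_o$-modules. Give a summand of weight $j$ and depth $k$ the \emph{level} $(j+k(p-1),k)$, and order levels lexicographically. Compare graded factors by their numbers of summands at the highest level where these numbers differ. This order is well-founded. After subtracting constants, the given polynomials generate a graded factor. So there is a minimal graded factor $H$ of degree at most $d$ for which they are measurable.

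Suppose that (2) fails for $\chi$. Write $\chi=p^k\tilde\chi$ with $\tilde\chi\in H_o$ and $k$ maximal. Then $\cO\tilde\chi$ is a pure cyclic submodule, so $H=\cO\tilde\chi\oplus H'$ for a graded factor $H'$. Put $D=j+k(p-1)$. For each $\xi\in\cO\tilde\chi$, the top form of $p^k\xi$ is obtained by rescaling the components of $\partial^j\chi$, so it has bounded rank. By Theorems \ref{thm:bias} and \ref{thm:tz}(c), $p^k\xi$ is $j$-reducible. Applying Theorem \ref{thm:tz}(d) $k$ times gives a $D$-reducible $\xi'$ with $p^k\xi'=p^k\xi$.

If instead (1) fails, take $\tilde\chi\in H_o$ of maximal depth $k\ge1$, and put $D=1+k(p-1)$. Again $H=\cO\tilde\chi\oplus H'$. For $\xi\in\cO\tilde\chi$ we have $p^k\xi=|l|/p$ with $l$ linear over $\F_p$. So $\xi'=|l|/p^{k+1}$ is $D$-reducible and $p^k\xi'=p^k\xi$.

In both cases we may assume that $\xi'(0)=0$. Let $H''$ be the graded factor generated by $H'$, the differences $\xi-\xi'$, and the polynomials of degree less than $D$ of which the $\xi'$ are functions, normalized to vanish at $0$. Every member of $H$ is $H''$-measurable.

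Each new generator either has degree less than $D$, or has degree at most $D$ and is killed by $p^k$. By Lemma \ref{lem:height}(a), its parts in the various orbits have level below $(D,k)$. Thus, if $k'$ is the least depth at which an orbit $o'$ has level at least $(D,k)$, then $p^{k'}H''_{o'}=p^{k'}H'_{o'}$. So $H''$ and $H'$ have the same number of summands at each level from $(D,k)$ upwards. This contradicts the minimality of $H$.
\end{proof}

\subsection{Equidistribution}

\begin{theorem}\label{thm:regular}
A graded factor satisfying (1) and (2) of Lemma \ref{lem:reduce} is regular.
\end{theorem}

\begin{proof}
Let $M$ be the $W$-span of $H$ among the $\Omega$-valued limit polynomials. The $W$-span of $\cO$ contains every function on types, because the distinct powers of the Frobenius map of a finite field are linearly independent. So $M$ contains the pure parts of its members. By (1), its members of weight $1$ are killed by $p$. Moreover,
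\begin{quote}
$(2')$\quad if $P=P_\lambda\in M$ has order $p$ and $|\lambda|\ge2$, then $\partial^{|\lambda|}P$ does not have bounded rank.
\end{quote}
Indeed, otherwise $\sum_{i<t}\sigma^i(wP)\in H$ would violate (2) for a suitable $w\in W$.

Suppose that $\Phi=\sum_v\chi_v(v\cdot x)$ is nonzero and that $\E\,\e(\Phi)$ is non-negligible. Let $D$ be its degree. Since $\Phi(0)=0$, we have $D\ge2$. By monotonicity of the Gowers norms and Theorem \ref{thm:bias}, $\partial^D\Phi$ has bounded rank.

We first rewrite $\Phi$ using only polynomials of degree at most $D$. We have $\Phi=\sum_\mu C_\mu P^{(\mu)}$, where $P^{(\mu)}=\sum_vm_\mu(v)\chi_v\in M$. Delete from each $P^{(\mu)}$ the pure parts that $C_\mu$ kills. By $(*)$, there is no cancellation between the images of different terms. By Lemma \ref{lem:height}, every $P^{(\mu)}$ now has degree at most $D$. Hence
\[
\Phi(x)=\sum_vP_v'(v\cdot x),\qquad P_v'\in M,\quad\deg P_v'\le D.
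\]

Evaluate $\partial^D\Phi$ on directions of which the $j$th is $h_j$ in the variable $x_{i_j}$ and zero in the other variables. The component $\rho$ of the resulting form in $h_1,\dots,h_D$ is $(\partial^DP)_\rho$, where
\[
P=\sum_v\tau\Big(\prod_jv_{i_j}^{p^{\rho_j}}\Big)P_v'\in M.
\]
Since $\partial^D\Phi\ne0$, we can choose the $i_j$ and $\rho$ so that $(\partial^DP)_\rho\ne0$. This form has bounded rank.

Delete the pure parts of $P$ that do not contribute to $(\partial^DP)_\rho$. The remaining ones have degree $D$. Let $P_\lambda$ be one of maximal depth $k$. If $|\lambda|=1$, then $k=0$ and $D=1$, which is false. So $|\lambda|\ge2$. By Lemma \ref{lem:carry}(a), $k$ carries turn $\rho$ into a sequence $\rho^*$ of type $\lambda$. Each carry leaves some entry untouched, as $|\lambda|\ge2$. Applying Lemmas \ref{lem:carry}(b) and \ref{lem:diag} at each carry, we find that $(\partial^{|\lambda|}(p^kP))_{\rho^*}$ has bounded rank.

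The nonzero pure parts of $p^kP$ have order $p$ and weight $|\lambda|$. Only $p^kP_\lambda$ contributes to the component $\rho^*$. By the remark after Lemma \ref{lem:carry}, the whole top form of $p^kP_\lambda$ has bounded rank. This contradicts $(2')$.
\end{proof}

\subsection{The Decomposition}

\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
Let $f$ be a $\DD$-valued limit function, and let $s\ge1$ and $\gamma>0$. There are a regular factor $H$ of degree at most $s$ and a $\DD$-valued function
\[
f_1=\sum_{\chi\in H}c_\chi\e(\chi)
\]
such that $\|f-f_1\|_{U^{s+1}}\le\gamma$ and every $c_\chi-\ip{f,\e(\chi)}$ is negligible.
\end{theorem}

\begin{proof}
Start with $H=0$, and let $f_1=\E[f|H]$ be the average of $f$ over the cells on which all members of $H$ are constant. If $\|f-f_1\|_{U^{s+1}}>\gamma$, Theorem \ref{thm:tz}(b) gives $P$ of degree at most $s$ with $|\ip{f-f_1,\e(P)}|\ge c$, where $c$ depends only on $p,s,\gamma$. By Lemma \ref{lem:reduce} and Theorem \ref{thm:regular}, there is a regular factor of degree at most $s$ for which $P$ and the members of $H$ are measurable. Passing to it increases $\|f_1\|_2^2$ by at least $c^2$. So the process stops after boundedly many steps.

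Fourier expansion on the dual group of $H$ writes $f_1=\sum_\chi c_\chi\e(\chi)$ with $|c_\chi|\le1$. We have $\ip{f,\e(\chi)}=\ip{f_1,\e(\chi)}$, and $\ip{\e(\chi'),\e(\chi)}$ is negligible for $\chi'\ne\chi$ by regularity.
\end{proof}

\section{Constructing the Test}\label{sec:construct}

In this section $\cG$ is a fixed additive property of degree at most $d$, where $d\ge1$. We write $\cG(U)$ for its members on a space $U$. Their values lie in the finite group $\cG_0$ of constants.

\subsection{Words and the Closure}

Let $r=d+1$. We consider words over the alphabet $\Sigma=\K^r\times\K^r$. The words of length $N$ form the vector space $\Sigma^N$. Let $\cQ$ be the group of $\T$-valued functions on words that are unchanged by inserting zero letters and belong to $\cG$ on each $\Sigma^N$. By (\ref{eq:expand}), such a function is determined by its values on $\Sigma^d$, so $\cQ$ is finite. Conversely, if each $Q_i\in\cG(\Sigma^i)$ vanishes on words containing a zero letter, then
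\begin{equation}\label{eq:qsym}
y\longmapsto\sum_{i=0}^d\ \sum_{b_1<\dots<b_i}Q_i(y_{b_1},\dots,y_{b_i})
\end{equation}
belongs to $\cQ$, and every member of $\cQ$ has this form.

Write $u\sim u'$ if $Q(u)=Q(u')$ for all $Q\in\cQ$. By affine invariance, attaching a fixed prefix and suffix to the argument preserves $\cQ$. So the classes form a finite monoid $G$ under concatenation. Let $E=d!\,|\cG_0|$. Since $|\cG_0|$ divides $\binom Ei$ for $1\le i\le d$, formula (\ref{eq:qsym}) shows that $a^E$ is equivalent to the empty word for every letter $a$. Thus $G$ is a group.

The \emph{content} of a letter $(x,x')$ is $[x]-[x']$, an element of the free abelian group $\Z[\K^r]$. The content $c(u)$ of a word is the sum of the contents of its letters. The \emph{value} of a word is the pair in $G\times\Z[\K^r]$ formed by its class and its content. The word $(x,x')^{E-1}(x',x)^E$ has value inverse to that of the letter $(x,x')$. Reversing a word $u$ and making this substitution in each letter gives a word $u^{-1}$ with the inverse value. It depends linearly on $u$. In particular,
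\[
B=\{c(u):u\text{ is equivalent to the empty word}\}
\]
is a subgroup of $\Z[\K^r]$, and so is finitely generated. For $\beta=\sum_x\beta_x[x]$ and $P:\K^r\to\T$, put $\beta(P)=\sum_x\beta_xP(x)$.

\begin{definition}[Closure]
A function $\chi:\K^n\to\T$ belongs to $\overline{\cG}$ if $\beta(\chi\circ A)=0$ for every $\beta\in B$ and every affine $A:\K^r\to\K^n$.
\end{definition}

The closure is a group in each dimension, and is closed under affine maps.

We will use the following \emph{cube words}, which depend linearly on $x\in\K^r$. Let $\pi_i$ set the $i$th coordinate to zero, and put
\[
h_0(x)=(x,0),\qquad h_i(x)=h_{i-1}(x)\,h_{i-1}(\pi_ix)^{-1}.
\]
By induction, $h_j(x)$ has trivial value if one of $x_1,\dots,x_j$ is zero. For $j\ge1$, the content $\square_j$ of $h_j(e_1+\dots+e_j)$ is the alternating sum of the vertices of $\{0,1\}^j$. So $\square_j(\chi\circ A)=0$ for all $A$ if and only if $\chi$ has degree less than $j$.

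\begin{lemma}\label{lem:closure}
There is a constant $C=C(\cG)$ such that every $\chi\in\overline{\cG}$ is a function of $C$ members of $\cG$. Consequently, $|\ip{f,\e(\chi)}|\le|\cG_0|^C\|f\|_\cG$ for every $f$.
\end{lemma}

\begin{proof}
For $Q\in\cQ$, the polynomial $x\mapsto Q(h_r(x))$ has degree less than $r$. It equals the value of $Q$ on the empty word at every vertex of $\{0,1\}^r$ except possibly the all-ones vertex, and hence at that vertex too. So $\square_r\in B$, and every $\chi\in\overline{\cG}$ has degree at most $d$.

Let $\mathcal F$ be the finite set of members of $\overline{\cG}$ on $\K^r$ that vanish at $0$. By (\ref{eq:expand}), $\chi-\chi(0)$ is a sum of functions $P\circ\psi$ with $P\in\mathcal F$ and $\psi$ linear. Collect those with the same $P$. Their sum at $x$ is $c(u(x))(P)$, where $u(x)$ is the word with letters $(\psi(x),0)$. If $u(x)\sim u(x')$, then $c(u(x))-c(u(x'))\in B$, and this annihilates $P$. So the sum is a function of the polynomials $x\mapsto Q(u(x))$ for $Q\in\cQ$, which lie in $\cG$. We can take $C=|\mathcal F||\cQ|$. The last claim follows by Fourier expansion on $\cG_0^C$.
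\end{proof}

\subsection{Witnesses}

Let $S$ be a finite list of points in a vector space $U$, with a distinguished entry $s_0$.

\begin{definition}[Witness]
A \emph{witness} for $\beta\in B$ on $S$ is a linear map $u:U\to\Sigma^T$, for some $T$, such that $u(s_0)$ has value $(1,\beta)$ and $u(s)$ has value $(1,0)$ for every other entry $s$.
\end{definition}

Fix generators $\beta_1,\dots,\beta_k$ of $B$, and call $S$ \emph{witnessed} if each of them has a witness on $S$. The list consisting of the point $1\in\K$ is witnessed, by the scalar multiples of words with values $(1,\beta_j)$.

The next lemma is the key step. It extends every point of a witnessed list to an identity of $\cG$, and keeps the list witnessed.

\begin{lemma}\label{lem:step}
Let $S$ be a witnessed list in $U$. There are a space $U'$ and linear maps $\phi_0,\dots,\phi_{m'}:U\to U'$, with $\phi_0=0$, such that:
\begin{enumerate}
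\item[(a)] $\sum_{l=0}^{m'}Q(\phi_l(s))=0$ for all $s\in S$ and $Q\in\cG(U')$;
\item[(b)] the list of all $(s,\phi_l(s))$ in $U\oplus U'$, with distinguished entry $(s_0,\phi_0(s_0))$, is witnessed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be the witnesses, and let $N$ be large. A \emph{spreading} of $u_j$ is a linear map $U\to\Sigma^N$ obtained by inserting zero letters at fixed positions. We claim that for any polynomials $Q_s\in\cG(\Sigma^N)$, $s\in S$, some spreading $\phi$ of $u_j$ satisfies
\begin{equation}\label{eq:spread}
Q_s(\phi(s))=Q_s(0)\qquad\text{for all }s\in S.
\end{equation}
Color each set $I$ of at most $d$ positions by the tuple of the functions $(Q_s)_I\in\cG(\Sigma^{|I|})$ from (\ref{eq:expand}). The number of colors does not depend on $N$. By Ramsey's theorem there is a set of positions, as large as the length of $u_j$, on which the color depends only on $|I|$. On words supported there, each $Q_s$ agrees with a function of the form (\ref{eq:qsym}). Spread $u_j$ over these positions. Since $u_j(s)$ is equivalent to the empty word, (\ref{eq:spread}) follows.

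Let $U'=(\Sigma^N)^k$, and let $\mathcal S$ be the set of maps $\phi=(\phi^{(1)},\dots,\phi^{(k)})$ in which $\phi^{(j)}$ is a spreading of $u_j$. For any $Q_s\in\cG(U')$, some $\phi\in\mathcal S$ satisfies (\ref{eq:spread}). To see this, choose the $\phi^{(j)}$ in turn, applying the claim to the polynomials
\[
y\longmapsto Q_s(\phi^{(1)}(s),\dots,\phi^{(j-1)}(s),y,0,\dots,0).
\]

Each linear map $\phi:U\to U'$ defines a character $\mathrm{ev}_\phi:(Q_s)_s\mapsto\sum_sQ_s(\phi(s))$ of the finite abelian group $\cG(U')^S$. We have shown that $\mathrm{ev}_0$ vanishes on the common kernel of the $\mathrm{ev}_\phi$ with $\phi\in\mathcal S$. By duality it lies in the group that they generate. So $\mathrm{ev}_0+\mathrm{ev}_{\phi_1}+\dots+\mathrm{ev}_{\phi_{m'}}=0$ for some $\phi_l\in\mathcal S$, not necessarily distinct. This is (a).

For (b), define the word $u_j'(x,y^{(1)},\dots,y^{(k)})=u_j(x)\,(y^{(j)})^{-1}$. At $(s,0)$ it has the same value as $u_j(s)$. At $(s,\phi_l(s))$ with $l\ge1$ it has trivial value, since inserting zero letters does not change a value. So $u_j'$ is a witness for $\beta_j$.
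\end{proof}

\subsection{The Linear Forms}

Start with $U_0=\K$ and $S_0=(1)$, and apply Lemma \ref{lem:step} $d$ times. We get witnessed lists $S_i$ in spaces $U_i$, and linear maps $\iota_{i,l}:U_{i-1}\to U_i$ given by $\iota_{i,l}(x)=(x,\phi_l(x))$. Let $m_i$ be the number of these maps at step $i$, and let $m=m_1\cdots m_d=|S_d|$. Every entry of every $S_i$ has first coordinate $1$.

Let $V=\K^n$ and $f:V\to\DD$. Given linear maps $z_{i,l}:U_{i-1}\to V$, define functions $F_i$ of a linear map $w:U_i\to V$ by
\[
F_0(w)=f(w(1)),\qquad F_i(w)=\prod_lF_{i-1}(z_{i,l}+w\circ\iota_{i,l}).
\]
With all maps uniform and independent, put
\[
\Lambda(f)=\E_z\Big|\E_wF_d(w)\Big|^2.
\]

By induction, $F_i(w)=\prod_{s\in S_i}f(\zeta_s+w(s))$, where $\zeta_s$ is a linear form in the $z$ variables. So $\Lambda$ has the shape required in Theorem \ref{thm:test}, with
\[
L_s=\zeta_s+w(s),\qquad L_s'=\zeta_s+w'(s)\qquad(s\in S_d).
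\]
An entry of $S_d$ corresponds to a choice of one index $l$ at each step $i$, and $\zeta_s$ involves exactly the chosen $z_{i,l}$. Therefore the $2m$ forms are pairwise non-proportional.

\begin{lemma}\label{lem:complete}
$\Lambda(f)\ge\|f\|_\cG^{2m}$.
\end{lemma}

\begin{proof}
Fix $z$ and $Q\in\cG(V)$, and let $\Phi_i(w)=\sum_{s\in S_i}Q(\zeta_s+w(s))$. For $w:U_i\to V$ and $s\in S_{i-1}$, the polynomial $y\mapsto Q(\zeta_s+w(s,y))$ lies in $\cG$. So Lemma \ref{lem:step}(a) gives $\sum_l\Phi_{i-1}(w\circ\iota_{i,l})=0$. Subtracting this from the recursion for $\Phi_i$, we get
\[
\Phi_i(w)=\sum_l(D_{z_{i,l}}\Phi_{i-1})(w\circ\iota_{i,l}).
\]
Thus $\Phi_i$ has degree at most $d-i$, and $\Phi_d$ is constant. It follows that $\Lambda(f\,\e(-Q))=\Lambda(f)$.

It remains to show that $\Lambda(f)\ge|\E f|^{2m}$. Let $\Lambda_i=\E_z|\E_wF_i(w)|^2$. The average of $F_i(w)$ over the shifts of step $i$ is $(\E F_{i-1})^{m_i}$. By convexity,
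\[
\Lambda_i\ge\E_z|\E F_{i-1}|^{2m_i}\ge\Lambda_{i-1}^{m_i}.
\]
Finally, $\Lambda_0=|\E f|^2$.
\end{proof}

\begin{lemma}\label{lem:equation}
Suppose that functions $\chi_s,\chi_s':V\to\T$ satisfy $\sum_{s\in S_d}(\chi_s(L_s)+\chi_s'(L_s'))=0$ identically. Then $\chi_{s_0}\in\overline{\cG}$.
\end{lemma}

\begin{proof}
Setting $z=0$ and $w'=0$ shows that $\sum_s\chi_s(w(s))$ is the same for all linear maps $w$. It has this value for all affine maps $w$ as well, since the entries of $S_d$ have first coordinate $1$. Let $A:\K^r\to V$ be affine. Let $u$ be a witness for $\beta_j$, with letters $(\psi_b,\psi_b')$, where $\psi_b,\psi_b':U_d\to\K^r$ are linear. Then
\[
0=\sum_b\sum_s\big(\chi_s(A\psi_b(s))-\chi_s(A\psi_b'(s))\big)=\sum_sc(u(s))(\chi_s\circ A)=\beta_j(\chi_{s_0}\circ A).\qedhere
\]
\end{proof}

\section{Counting and Testability}\label{sec:final}

\subsection{The Proof of Testability}\label{sec:forward}

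\begin{proof}[Proof of Theorem \ref{thm:test}]
Part (i) is Lemma \ref{lem:complete}. For (ii), let $f$ be a limit function with $\Lambda(f)\ge\delta$. Apply Theorem \ref{thm:decomp} with degree bound $2m$ and $\gamma=\delta/4m$. Replacing $f$ by $f_1$ one form at a time and using Lemma \ref{lem:gvn}, we get $\Lambda(f_1)\ge\delta/2$. Now expand:
\[
\Lambda(f_1)=\sum_{\chi_s,\chi_s'\in H}\ \Big(\prod_sc_{\chi_s}\overline{c_{\chi_s'}}\Big)\ \E\,\e\Big(\sum_s\chi_s(L_s)-\chi_s'(L_s')\Big).
\]
There are boundedly many summands, so one of them is non-negligible. By regularity its phase vanishes identically. By Lemma \ref{lem:equation}, $\chi_{s_0}\in\overline{\cG}$. The coefficient $c_{\chi_{s_0}}$ is non-negligible, and hence so is $\ip{f,\e(\chi_{s_0})}$. Lemma \ref{lem:closure} shows that $\|f\|_\cG$ is non-negligible.
\end{proof}

This proves the ``if'' part of Theorem \ref{thm:main}. To test a finite union, pick one of its additive properties at random, evaluate the product $Z$ in the corresponding $\Lambda$ at a random point, and accept with probability $(1+\mathrm{Re}\,Z)/2$. All the averages $\Lambda$ are non-negative. So the advantage over $1/2$ is bounded below when the correlation is at least $\eps$, and it tends to $0$ with the correlation.

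\begin{proof}[Proof of Corollary \ref{cor:codes}]
Some $\cC_\ell$ has a nonzero dual codeword $(\nu_v)$, say with $\nu_{v_0}\ne0$. So $\sum_v\nu_vg(A(v))=0$ for all $g\in\cC$ and all affine $A$. For $v\ne v_0$, choose an affine function $a_v$ that is $0$ at $v$ and $1$ at $v_0$. Replacing $A$ by $A+a_vh$ and subtracting removes the summand at $v$, and applies $D_h$ to the summand at $v_0$. Doing this for each $v\ne v_0$ shows that $\cC$ has bounded degree. Thus $\cG=\{\Tr(g)/p:g\in\cC\}$ is an additive property, where $\Tr$ is the trace from $\F$ to $\F_p$.

Take the forms of Theorem \ref{thm:test}. A function $g$ passes the check with probability
\[
\frac1{|\F|}\Big(1+\sum_{c\in\F^*}\Lambda\big(\e(\Tr(cg)/p)\big)\Big).
\]
If $g$ has agreement $1/|\F|+\eps$ with a codeword $g'$, then $|\E\,\e(\Tr(c(g-g'))/p)|\ge\eps$ for some $c\ne0$. So the first two claims follow from (i). For the third, (ii) gives $c\ne0$ and $g'\in\cC$ such that the distribution of $g-g'/c$ is bounded away from uniform. Some value is then taken with probability noticeably above $1/|\F|$. Since $\cC$ is nonzero, it contains the constants, and the claim follows.
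\end{proof}

\subsection{The Converse}\label{sec:converse}

If $\cD$ is affine-invariant, then for $\DD$-valued functions $f,f'$ and $(f\otimes f')(x,y)=f(x)f'(y)$ we have
\begin{equation}\label{eq:tensor}
|\E f|\cdot\|f'\|_\cD\le\|f\otimes f'\|_\cD\le\min(\|f\|_\cD,\|f'\|_\cD).
\end{equation}
The lower bound uses members of $\cD$ that depend only on $y$. The upper bound follows by fixing $x$ or $y$. In particular, adding dummy variables does not change the correlation.

For $\nu:\K^\ell\to\{0,1,-1\}$, define the \emph{moment}
\[
M_\nu(f)=\E_A\prod_{\nu_v=1}f(A(v))\prod_{\nu_v=-1}\overline{f(A(v))},
\]
where $A:\K^\ell\to\K^n$ is a uniformly random affine map. Call $\cD$ \emph{local} if there is $\ell$ such that the following holds. For every $\eps>0$ there is $\delta>0$ such that, if $f,f'$ are $\DD$-valued, $\|f\|_\cD\ge\eps$ and $|M_\nu(f)-M_\nu(f')|\le\delta$ for all $\nu$, then $\|f'\|_\cD>\delta$. The domains of $f$ and $f'$ may differ.

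\begin{lemma}\label{lem:local}
A sparse, affine-invariant, correlation testable property is local.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of queries. Suppose that $\|f\|_\cD\ge\eps$, that $\|f'\|_\cD\le\delta$, and that the moments differ by at most $\delta$. By adding dummy variables we may assume that both functions are defined on $\K^n$, and let $n\to\infty$. If $R=2$, pass to the real parts of both or to the imaginary parts of both. This changes $\eps$ by at most a factor of $2$.

Round $f$ to a random input $\tilde f$ with independent values, giving each root of unity $\omega$ the probability
\begin{equation}\label{eq:round}
\Pr[\tilde f(x)=\omega]=\frac{1+\mathrm{Re}(f(x)\overline\omega)}R.
\end{equation}
Then $\E\tilde f(x)=\kappa f(x)$, where $\kappa=1$ if $R=2$ and $\kappa=1/2$ otherwise. By Hoeffding's inequality and sparsity, $\|\tilde f-\kappa f\|_\cD=o(1)$ with probability $1-o(1)$. Round $f'$ in the same way, and compose both inputs with a random invertible affine map $A$. If $\delta$ is small, the tester for the threshold $\eps/3$ distinguishes the two resulting distributions with advantage $\gamma-o(1)$, where $\gamma$ does not depend on $\delta$.

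Now fix the coins of the tester and a sequence of answers $\omega_1,\dots,\omega_\ell$. These determine the queries $x_1,\dots,x_\ell$, which we may take to be distinct. The probability of getting these answers is
\[
\E_A\prod_j\frac{1+\mathrm{Re}(f(Ax_j)\overline{\omega_j})}R.
\]
Up to $o(1)$, this is a linear combination of the moments of $f$ with bounded coefficients. So the advantage is $O_{\ell,R}(\delta)+o(1)$. This is a contradiction when $\delta$ is small enough.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:union}
A local affine-invariant property $\cD$ is equivalent to a finite union of additive properties.
\end{lemma}

\begin{proof}
Let $s=q^\ell$. By (\ref{eq:expand}), there are finitely many additive properties $\cG$ of degree at most $s$ with values in $p^{-s}\Z/\Z$. Say that $\nu$ \emph{annihilates} $\cG$ if $\sum_v\nu_vQ(v)=0$ for all $Q\in\cG_\ell$. Call a limit polynomial $\chi$ \emph{generic} for $\cG$ if $M_\nu(\e(\chi))$ is negligible whenever $\nu$ does not annihilate $\cG$. Call $\cG$ \emph{visible} if it has a generic $\chi$ with $\|\e(\chi)\|_\cD$ non-negligible. We show that $\cD$ is equivalent to the union of the visible properties in this finite set.

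Let $f$ be a limit function. Suppose first that $\ip{f,\e(P)}$ is non-negligible, where $P\in\cG$ and $\cG$ is visible through $\chi$. Compare the functions
\[
f\otimes\e(\chi)\qquad\text{and}\qquad(f\,\e(-P))\otimes\e(\chi).
\]
Moments are multiplicative under $\otimes$. So the two functions have the same moment $M_\nu$ if $\nu$ annihilates $\cG$, and both have negligible moment otherwise. By the lower bound in (\ref{eq:tensor}), the second has non-negligible correlation with $\cD$. By locality, so does the first. By the upper bound in (\ref{eq:tensor}), so does $f$.

Conversely, suppose that $\|f\|_\cD\ge\eps$. Apply Theorem \ref{thm:decomp} with $\gamma=\delta/s$, where $\delta$ comes from locality. By Lemma \ref{lem:gvn}, the moments of $f$ and $f_1$ differ by at most $\delta$, so $\|f_1\|_\cD>\delta$. Hence for some $\chi\in H$ both $\ip{f,\e(\chi)}$ and $\|\e(\chi)\|_\cD$ are non-negligible.

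Let $\cG$ consist of the integer combinations of compositions of $\chi$ with affine maps. It belongs to our finite set by Theorem \ref{thm:tz}(a), so it is the same for almost all indices. If $\nu$ does not annihilate $\cG$, then $\sum_v\nu_v\chi(A(v))$ is not identically zero. By regularity, $M_\nu(\e(\chi))$ is then negligible. So $\chi$ is generic for $\cG$, the property $\cG$ is visible, and $\|f\|_\cG$ is non-negligible.
\end{proof}

\subsection{Prime Fields}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Here $W=\Z_p$, and a type is just a weight. Call $J$ a \emph{profile} if it satisfies the upper bound in (\ref{eq:stair}), and define $\cP_J$ for profiles as for staircases. By Lemma \ref{lem:height}(a), the degree conditions defining $\cP_J$ say that the nonconstant terms of depth $k$ have weight at most $j_k$.

\medskip\noindent\emph{Up to constants, every additive property $\cG$ is $\cP_J$ for a profile $J$.}
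The group $\cG$ contains each term of each of its members, since a term is an integer combination of compositions with diagonal maps. Let $j_k$ be the largest weight of a term of depth $k$ in $\cG$, or $0$ if there is none. By Lemma \ref{lem:height}(b), and by setting variables equal to $1$, all terms of depth $k$ and weight between $1$ and $j_k$ lie in $\cG$. If $j_{k+1}>0$, replace one variable of $p^{-k-2}\prod_{i\le j_{k+1}}\tau(y_i)$ by a sum of $p$ variables. Lemma \ref{lem:ax} gives a term of depth $k$ and weight $j_{k+1}+p-1$. So $J$ is a profile.

\medskip\noindent\emph{Every profile is equivalent to a staircase.}
Put $\bar j_k=\max_{a\le k}\lfloor j_a/p^{k-a}\rfloor$. Then $\bar j_{k+1}=\max(j_{k+1},\lfloor\bar j_k/p\rfloor)$, so $\bar J$ is a staircase above $J$. As in Lemma \ref{lem:closure}, it suffices to write each member of $\cP_{\bar J}$ as a function of boundedly many members of $\cP_J$.

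Such a member is a constant plus boundedly many polynomials $N/p^{k+1}$, where $N$ is a $\Z_p$-combination of monomials of weight between $1$ and $j_a/p^{k-a}$, for some $a\le k$. For $1\le i\le p^{k-a}$, the function $\binom Ni$ is $\Z_p$-valued and its monomials have weight at most $j_a$. Hence $\binom Ni/p^{a+1}\in\cP_J$.

These polynomials determine $N$ modulo $p^{k+1}$. Indeed, suppose that they agree at two points, and let $N_0$ be the difference of the values of $N$ there. Comparing the power series $(1+X)^N$ at the two points shows that $p^{a+1}$ divides $\binom{N_0}i$ for all these $i$. If $N_0$ had valuation $v\le k$, then $i=p^{\min(v,k-a)}$ would give a binomial coefficient of valuation $v-\min(v,k-a)\le a$.

\medskip\noindent\emph{If $J$ is a staircase, every member of $\overline{\cP_J}$ lies in $\cP_J$ up to a constant.}
Fix $k$, and let $j=j_k+1$. It suffices to show that $p^k\square_j\in B$. Let $g=h_j(e_1+\dots+e_j)$ and $Q\in\cQ$, and write $Q(g^N)=\sum_i\binom Ni c_i$ for integers $N\ge0$. Consider the member of $\cP_J$ given by
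\[
\Psi(x^{(1)},\dots,x^{(i)})=Q\big(h_j(x^{(1)})\cdots h_j(x^{(i)})\big),\qquad x^{(b)}\in\F_p^j.
\]
On $\{0,1\}^{ij}$ it equals $Q(g^N)$, where $N$ is the number of all-ones blocks. Therefore $c_i$ is its alternating sum over this cube, which is an $ij$-fold derivative.

Let $1\le i\le p^k$ have valuation $v$. By (\ref{eq:stair}), $ij\ge p^v(j_k+1)>j_{k-v}$, so $p^{k-v}c_i=0$. Since $p^{k-v}$ divides $\binom{p^k}i$, we get $Q(g^{p^k})=c_0$. Thus $g^{p^k}$ is equivalent to the empty word, and its content is $p^k\square_j$.

\medskip
Theorem \ref{thm:main} and the first two steps give the existence of the antichain, and show that every antichain occurs. For uniqueness, let $J$ be a staircase that is below none of the staircases $J_1,\dots,J_b$. Choose $P\in\cP_J$ with a term of depth $k$ and weight $j_k$ whenever $j_k>0$. By the third step, $P$ lies in no $\overline{\cP_{J_i}}$. By Lemma \ref{lem:equation}, the test $\Lambda$ for $\cP_{J_i}$ has $\Lambda(\e(P))<1$. Since $\Lambda$ is multiplicative under $\otimes$, Lemma \ref{lem:complete} shows that the correlation of $\e(P)^{\otimes N}$ with each $\cP_{J_i}$ tends to $0$. Its correlation with $\cP_J$ is $1$. So if two antichains give equivalent unions, every member of either lies below a member of the other, and they are equal.
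\end{proof}

\subsection{Linear Invariance}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For the ``if'' part, use the tester of Subsection \ref{sec:forward}, replacing each query to $f^\theta(x)$ by $\overline{\theta(c)}f(cx)$ with an independent random $c\in\K^*$.

For the converse we reduce to the affine case. We have $f=\sum_\theta f^\theta$ and $\|f^\theta\|_\cD\le\|f\|_\cD$, so $\|f\|_\cD$ is equivalent to $\max_\theta\|f^\theta\|_\cD$. Let
\[
\cD^\theta_n=\{x\mapsto g^\theta(1,x):g\in\cD_{n+1}\}.
\]
This property is affine-invariant. Let $h=f^\theta$. Using functions $g$ that ignore the first coordinate gives $\|h\|_\cD\le\|h\|_{\cD^\theta}$. On the other hand, for $g\in\cD_{n+1}$ and a uniformly random linear functional $l$ on $\K^n$,
\[
\E_l\E_xh(x)\overline{g(l(x),x)}=\Big(1-\frac1q\Big)\ip{h,g^\theta(1,\cdot)}+\frac1q\ip{h,g(0,\cdot)}+O(q^{-n}).
\]
Thus $\|h\|_{\cD^\theta}\le3\|h\|_\cD+O(q^{-n})$. By Lemma \ref{lem:union}, it remains to show that each $\cD^\theta$ is local.

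For any $h:\K^n\to\DD$, define $h^\sharp$ on $\K^{n+1}$ by $h^\sharp(c,cx)=\theta(c)h(x)$ for $c\ne0$, and $h^\sharp(0,x)=0$. Then $\|h^\sharp\|_\cD=(1-1/q)\|h\|_{\cD^\theta}$. Repeat the proof of Lemma \ref{lem:local}, with a random invertible linear map and the following rounding. For each $x$, keep the value of $h^\sharp$ at one random point $(c,cx)$ with $c\ne0$, and replace its other values on that line by $0$. Take real or imaginary parts if $R=2$, and then apply (\ref{eq:round}).

The mean of the resulting input is a fixed positive multiple of $h^\sharp$, or of its real or imaginary part. Different lines are rounded independently, so Hoeffding's inequality still applies. The joint law of the values on the line through $(1,x)$ is a real-affine function of $h(x)$. Conditioned on its first coordinate, a uniformly random linear map to $\K^{n+1}$ restricts to a uniformly random affine map on the set where that coordinate is $1$. So the probability of each sequence of answers is again, up to $o(1)$, a bounded linear combination of moments of $h$. Hence $\cD^\theta$ is local.
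\end{proof}

\begin{thebibliography}{BFH+13}
\small

\bibitem[AB01]{AB} N.~Alon and R.~Beigel. Lower bounds for approximations by low degree polynomials over $\Z_m$. In \emph{Proc. CCC}, 2001.

\bibitem[Ax64]{Ax} J.~Ax. Zeroes of polynomials over finite fields. \emph{Amer. J. Math.} 86, 1964.

\bibitem[BS00]{BS} M.~Bardoe and P.~Sin. The permutation modules for $GL(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$. \emph{J. London Math. Soc.} 61, 2000.

\bibitem[BCH+96]{BCHKS} M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi, and M.~Sudan. Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem[BSST22]{BSST} A.~Berger, A.~Sah, M.~Sawhney, and J.~Tidor. Non-classical polynomials and the inverse theorem. \emph{Math. Proc. Cambridge Philos. Soc.} 173, 2022.

\bibitem[BBG16]{BBG} A.~Bhattacharyya, A.~Bhowmick, and C.~Gupta. On higher-order Fourier analysis over non-prime fields. In \emph{Proc. RANDOM}, 2016.

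\bibitem[BFH+13]{BFHHL} A.~Bhattacharyya, E.~Fischer, H.~Hatami, P.~Hatami, and S.~Lovett. Every locally characterized affine-invariant property is testable. In \emph{Proc. STOC}, 2013.

\bibitem[BFL13]{BFL} A.~Bhattacharyya, E.~Fischer, and S.~Lovett. Testing low complexity affine-invariant properties. In \emph{Proc. SODA}, 2013. arXiv:1201.0330.

\bibitem[BL15]{BL} A.~Bhowmick and S.~Lovett. Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory. arXiv:1506.02047.

\bibitem[BLR93]{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47, 1993.

\bibitem[CSX06]{CSX} D.~Chandler, P.~Sin, and Q.~Xiang. The invariant factors of the incidence matrices of points and subspaces in $PG(n,q)$ and $AG(n,q)$. \emph{Trans. Amer. Math. Soc.} 358, 2006.

\bibitem[GT09]{GT09} B.~Green and T.~Tao. The distribution of polynomials over finite fields, with applications to the Gowers norms. \emph{Contrib. Discrete Math.} 4, 2009.

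\bibitem[GT10]{GT10} B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.} 171, 2010.

\bibitem[GKS13]{GKS} A.~Guo, S.~Kopparty, and M.~Sudan. New affine-invariant codes from lifting. In \emph{Proc. ITCS}, 2013.

\bibitem[HHL16]{HHL} H.~Hatami, P.~Hatami, and S.~Lovett. General systems of linear forms: equidistribution and true complexity. \emph{Adv. Math.} 292, 2016.

\bibitem[HL11]{HL} H.~Hatami and S.~Lovett. Correlation testing for affine invariant properties on $\F_p^n$ in the high error regime. In \emph{Proc. STOC}, 2011. arXiv:1104.3335.

\bibitem[HL13]{HL13} H.~Hatami and S.~Lovett. Estimating the distance from testable affine-invariant properties. In \emph{Proc. FOCS}, 2013.

\bibitem[Jan20]{Jan} O.~Janzer. Polynomial bound for the partition rank vs the analytic rank of tensors. \emph{Discrete Analysis}, 2020.

\bibitem[KS08]{KS} T.~Kaufman and M.~Sudan. Algebraic property testing: the role of invariance. In \emph{Proc. STOC}, 2008.

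\bibitem[LMS11]{LMS} S.~Lovett, R.~Meshulam, and A.~Samorodnitsky. Inverse conjecture for the Gowers norm is false. \emph{Theory Comput.} 7, 2011.

\bibitem[Mil19]{Mil} L.~Mili\'cevi\'c. Polynomial bound for partition rank in terms of analytic rank. \emph{Geom. Funct. Anal.} 29, 2019.

\bibitem[RS96]{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.

\bibitem[Sam07]{Sam} A.~Samorodnitsky. Low-degree tests at large distances. In \emph{Proc. STOC}, 2007.

\bibitem[TZ12]{TZ} T.~Tao and T.~Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. \emph{Ann. Comb.} 16, 2012.

\bibitem[TZ22]{TiZ} J.~Tidor and Y.~Zhao. Testing linear-invariant properties. \emph{SIAM J. Comput.} 51, 2022.

\bibitem[Yos14]{Yos} Y.~Yoshida. A characterization of locally testable affine-invariant properties via decomposition theorems. In \emph{Proc. STOC}, 2014.

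\end{thebibliography}

\end{document}
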